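# Completing the square: a short proof of the stratification of the qubit hyperdeterminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck, Luque and Thibon stratified the four-qubit hyperdeterminant by the singularities of hyperplane sections of $(\mathbb P^1)^4$. They matched the strata with dual varieties, invariants and Verstraete's normal forms. We prove this by hand, without an orbit classification, computer algebra or the Weyman–Zelevinsky theorem. Once a singular point is moved to infinity, the section is an affine quadric, and the strata are found by completing the square. Three of the deeper strata are misdescribed in the printed theorem, and we determine them exactly. We also give a one-page proof of their description of the singular locus for $n$ qubits.

## 1. Statements

### Notation

Let $X=(\mathbb P^1)^n$, $n\ge3$, be the complex Segre variety. As in [HLT], we identify states with hyperplanes. We write $\sum a_u|u\rangle$, $u\in\{0,1\}^n$, as the *form*
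$$f=\sum a_u\,y_1^{u_1}\cdots y_n^{u_n}.$$
It cuts out a section $X_f\subset X$. Projective varieties are identified with their cones.

The group $\Gamma=GL_2^n$ acts by Möbius substitutions and scalars. Write $f\sim g$ if $f$ and $g$ differ by $\Gamma$ and a permutation of the variables. For a set $F$ of forms, $\langle F\rangle$ is the closure of the set of forms equivalent to a member of $F$.

The dual variety $X^*$ consists of the $f$ with $X_f$ singular. It has the following subvarieties.

- $X^*_{\rm cusp}$ is the locus where some singular point is not a node ($A_1$).
- $X^*_{\rm node}$ is the closure of the locus with two singular points. In $X^*_{\rm node}(J)$ the two points must agree in exactly the coordinates in $J$.
- $X^*_k$ is the closure of the set of points of multiplicity $k$ on $X^*$. Put $X^*_{{\rm cusp},k}=X^*_{\rm cusp}\cap X^*_k$ and $X^*_{{\rm node},k}=X^*_{\rm node}\cap X^*_k$.

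Let $\tau,\sigma,\sigma_3$ be the tangential, secant and third secant varieties of $X$. Let $\sigma_J$ be the closure of the union of the secant lines through pairs of points that agree in $J$.

For $n=4$ we use the $SL_2^4$-invariants of [LT], normalised as in [HLT]:
$$B=\tfrac12\sum(-1)^{|u|}a_ua_{\bar u},\quad L=\det(a_{ijkl})_{ij,kl},\quad M=-\det(a_{ijkl})_{ik,jl},\quad N=\det(a_{ijkl})_{il,jk}.$$
Here $\bar u$ is the complement of $u$, and rows and columns are ordered lexicographically. Writing $f=\sum f_{kl}(y_1,y_2)y_3^ky_4^l$, let $-D$ be the determinant of the $3\times3$ coefficient matrix of $f_{00}f_{11}-f_{01}f_{10}$. Put
$$\begin{aligned}
Q_1&=t^4-2Bt^3+(B^2+2L+4M)t^2+(4D-2BL-4BM)t+L^2,\\
Q_2&=t^4-2Bt^3+(B^2-4L-2M)t^2+(4D-2BM)t+M^2,\\
Q_3&=t^4-2Bt^3+(B^2+2L-2M)t^2+(4D+2BN)t+N^2.
\end{aligned}$$
Let $\Delta$ be the discriminant of $Q_1$. The classical invariants $I_2,I_3$ of $Q_1$ both vanish exactly when it has a root of multiplicity at least three. The normal forms of [VDMV] are recalled in §4.

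### The theorems

**Theorem A** ([HLT, Theorem 1]).
$$\operatorname{Sing}X^*=\begin{cases}\sigma_{\{1\}}^*\cup\sigma_{\{2\}}^*\cup\sigma_{\{3\}}^*,&n=3,\\ \tau^*\cup\sigma^*\cup\bigcup_{i<j}\sigma_{\{i,j\}}^*,&n=4,\\ \tau^*\cup\sigma^*,&n\ge5.\end{cases}$$

**Theorem B** (the main theorem, [HLT, Theorem 2], corrected). *Let $n=4$.*

*(i) In each row below, the variety equals $\langle F\rangle$ and is exactly the set described in the third column, where one is given. A general member of $F$ has exactly the singular points listed. The variety has pure codimension equal to their total Milnor number.*

| Variety | Family $F$ | Description | Singular points |
|---|---|---|---|
| $\mathbb P^{15}$ | $G_{abcd}$ | | none |
| $X^*$ | $L_{abc_2}$ | $\Delta=0$ | $A_1$ |
| $X^*_{\rm cusp}=\tau^*$ | $L_{ab_3}$ | $I_2=I_3=0$ | $A_2$ |
| $X^*_{\rm node}(\emptyset)=\sigma^*$ | $G_{abcc}$ | projective closure of the principal minor vectors of $4\times4$ matrices | $2A_1$ |
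| $Z=\bigcup\sigma^*_{\{i,j\}}$ | $L_{a_2b_2}$ | $t^2$ divides some $Q_i$ | $2A_1$ |
| $C$ | $L_{a_4}$ | $t^3$ divides some $Q_i$ | $A_3$ |
| $T$ | $L_{a_20_{3\oplus\bar1}}$ | $L=M=D=0$ | $3A_1$ |
| $\mathcal N$ | $L_{0_{7\oplus\bar1}}$ | $B=L=M=D=0$ | $D_4$ |
| $C'$ | $L_{abb_2}$ | | $A_3$ |
| $T'$ | $L_{aac_2}$ | | $3A_1$ |
| $\mathcal N'$ | $L_{aa_3}$ | | $D_4$ |

*(ii) We have $X^*_{\rm node}=\sigma^*\cup Z$, $\;C=X^*_{\rm cusp}\cap Z$, $\;\mathcal N\subset C\cap T$ and $T\subset Z\cap\sigma_3$. The hypersurfaces $L=0$, $M=0$, $N=0$ are the duals of the three Segre varieties $\mathbb P^3\times\mathbb P^3$. The one for the splitting $ij,kl$ contains $\sigma_3$, $\sigma^*_{\{i,j\}}$ and $\sigma^*_{\{k,l\}}$.*

*(iii) We have*
$$X^*_{{\rm cusp},4}=\mathcal N\cup\mathcal N'\ \subset\ X^*_{{\rm cusp},3}=C\cup C'\ \subset\ X^*_{{\rm node},3}=T\cup T'\cup C\cup C',$$
*and $\sigma_3^*=\langle G_{abbb}\rangle\subsetneq C'$.*

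In the notation of [HLT], the description of $Z$ reads "$L=P=0$, or $M=D=0$, or $N=D=0$", where $P=D-BM$. The description of $C$ adds, respectively, the vanishing of $S_1=B^2+4M$, $S_2=B^2-4L$ or $S_3=B^2-4M$.

### Differences from the printed statement

The printed theorem identifies $X^*_{{\rm cusp},3}$, $X^*_{{\rm cusp},4}$ and $X^*_{{\rm node},3}$ with $C$, $\mathcal N$ and $T$. It also identifies $X^*_{{\rm node},3}$ with $\sigma_3^*$. By Theorem B, each of $C,\mathcal N,T$ is a union of components of its stratum, but the four equalities are false:

- A general $L_{abb_2}$ has a single singular point, of type $A_3$, and has $LMN\neq0$.
- The form $(y_1-y_2)(y_3-y_4)+y_1+y_3$ has a single singular point, of type $D_4$, and has $B=2$.
- A general $L_{aac_2}$ has exactly three nodes, and has $L=a^2c^2\ne0$.
- A general member of $\sigma_3^*$ is singular along a curve.

Also, the edges of the printed diagram from $X^*_{\rm node}$ to the three quartic hypersurfaces hold only componentwise, as in (ii). Every other assertion of the printed theorem is contained in Theorem B.

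### Previous proofs, and what is new

The proofs in [HLT] rest on four inputs:

1. Weyman and Zelevinsky's determination of the components of $\operatorname{Sing}X^*$ [WZ].
2. Katz's dimension formula, with a moving-frame computation on $\tau$.
3. The four-qubit orbit classification [VDMV], as corrected in [CD].
4. A computer calculation of the singularities of each normal form [HLP].

The principal minor description is due to Lin and Sturmfels [LS], who use a Gröbner basis. Later work refined the orbit classification by Vinberg theory [DGMO] and described the singular members of $G_{abcd}$ by direct computation [CFFK]. I know of no other proof of the stratification.

The proof below uses none of these results. The reduction to completing the square and the corrections in (iii) are new, to my knowledge. I borrow the coordinate position of singular points and the zero-diagonal Hessian from [WZ]. The $SO_4\times SO_4$ model comes from [VDMV], and the reading of $Q_1$ as a characteristic polynomial from [Lé, CD].

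Besides Terracini's lemma, we use three general facts.

**(F1)** If some section has a node, then $X^*$ is a hypersurface and $\operatorname{Sing}X^*=X^*_{\rm cusp}\cup X^*_{\rm node}$. Indeed, the smooth variety $\{(x,f):x\in\operatorname{Sing}X_f\}$ is immersed by its second projection exactly at the nodes. By biduality, this projection is an isomorphism over the smooth locus of $X^*$ [GKZ, Ch. 1].

**(F2)** A quadratic form of corank one, plus a homogeneous form of degree $k+1\ge3$ that is nonzero on its kernel, is an $A_k$ singularity. A germ of corank two whose cubic term has three distinct factors on the kernel is a $D_4$ singularity [AGV].

**(F3)** If $X_f$ has isolated singularities, the multiplicity of $X^*$ at $f$ is the sum of their Milnor numbers [Di]. We need this only for (iii).

## 2. Proof of Theorem A

Regard $u\in\{0,1\}^n$ as a point of $X$, reading $1$ as $\infty$. The section $X_f$ is singular at $u$ exactly when $a_v=0$ for the $n+1$ strings $v$ at Hamming distance at most one from $u$. In particular,
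$$X_f\text{ is singular at }\boldsymbol\infty=(\infty,\dots,\infty)\iff\deg f\le n-2.\tag{1}$$
In the coordinates $x_i=1/y_i$, the local equation at $\boldsymbol\infty$ is $x_1\cdots x_nf(1/x)$. Its Hessian $H$ is an arbitrary symmetric matrix with zero diagonal. It can be invertible, so (F1) applies.

**Step 1: $X^*_{\rm cusp}=\tau^*$ for $n\ge4$.** The variety $\tau$ is the orbit closure of $|01\dots1\rangle+\dots+|1\dots10\rangle$. Differentiating the action shows that $f$ is tangent to the orbit at this point exactly when $\deg f\le n-2$ and $H\mathbf 1=0$, where $\mathbf 1=(1,\dots,1)$. We may rescale the variables. So it suffices to show that the matrices killing a vector with no zero coordinate are dense in the hypersurface $\det H=0$.

Let $v\neq0$ have exactly $k<n$ nonzero coordinates. A linear relation among the $n$ conditions $Hv=0$ is a vector $w$ with $w_iv_j+w_jv_i=0$ for all $i\ne j$. Such a $w$ vanishes off the support of $v$, and the ratios $w_i/v_i$ on the support are pairwise opposite. So there is no relation if $k\ge3$, and one if $k\le2$.

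The point $[v]$ has $k-1$ parameters. Hence the matrices killing such a $v$ have codimension at least $n-k+1$ if $k\ge3$, and at least $n-k$ if $k\le2$. Both bounds are at least $2$, which proves the density.

**Step 2: the varieties $\sigma_J^*$.** Let $n\le4$ and $|J|=n-2$. Then $\sigma_J=(\mathbb P^1)^{n-2}\times\mathbb P^3$. Consider its point $(\infty,\dots,\infty,m)$. Expand the equation as $F_0+\sum_{j\in J}x_jF_j+\cdots$, where the $F$'s are linear forms on $\mathbb P^3$.

Tangency at this point means $F_0=0$ and $F_j(m)=0$ for $j\in J$. As $|J|\le2$, the latter equations always have a solution on the quadric $\mathbb P^1\times\mathbb P^1$. Moving it to $(\infty,\infty)$ gives
$$\sigma_J^*=\Gamma\cdot\Big\{f:\ \deg f\le n-2,\ \text{and }\textstyle\prod_{j\in J}y_j\text{ has coefficient }0\Big\}.\tag{2}$$
For $n=4$ there are in general two solutions on the quadric, so $\sigma_J^*\subset X^*_{\rm node}$.

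**Step 3: two singular points.** Let $Y_d$ be the set of forms with two singular points that differ in exactly $d$ coordinates. We can move these points to $\boldsymbol\infty$ and a string $u$ with $d$ zeros. Terracini's lemma gives $\overline{Y_n}=X^*_{\rm node}(\emptyset)=\sigma^*$.

If $d\le3$, some string with two zeros is within distance one of $u$. For $n\le4$, (2) then gives $Y_d\subset\bigcup\sigma_J^*$. For $n=4$ we conclude that $X^*_{\rm node}=\sigma^*\cup Z$, and Step 1 finishes this case. For $n=3$ we have $\det H=2a_{100}a_{010}a_{001}$, so $X^*_{\rm cusp}=\bigcup\sigma^*_{\{i\}}$ by (2), which finishes that case.

Now let $n\ge5$. The two points impose $2n+2$ conditions if $d\ge3$, and $2n$ conditions if $d\le2$. The pair has $n+d$ parameters. So $\operatorname{codim}Y_d\ge3$ for $d<n$.

Suppose $f\notin X^*_{\rm cusp}$ has two singular points. Both are nodes, so they persist as critical points of the local equations of nearby forms. The vanishing of the two critical values defines an analytic germ at $f$ of codimension at most two, contained in $\bigcup Y_d$. Hence $f\in\overline{Y_n}=\sigma^*$. ∎

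## 3. The quartics

From now on $n=4$. Suppose first that $f$ has only monomials of even degree, and put
$$p_0=a_{0000}a_{1111},\quad p_1=a_{0011}a_{1100},\quad p_2=a_{0101}a_{1010},\quad p_3=a_{0110}a_{1001}.$$
Then $B=\sum p_i$. The four determinants split into blocks of size at most two:
$$\begin{gathered}L=(p_0-p_1)(p_2-p_3),\quad M=(p_0-p_2)(p_3-p_1),\quad N=(p_0-p_3)(p_1-p_2),\\ D=(p_0+p_1-p_2-p_3)(p_2p_3-p_0p_1).\end{gathered}$$
Substitution gives, for $\{i,j,k\}=\{1,2,3\}$,
$$Q_i=\big(t^2-2(p_0+p_i)t+(p_0-p_i)^2\big)\big(t^2-2(p_j+p_k)t+(p_j-p_k)^2\big).\tag{3}$$
With the abbreviation $[u]=|u\rangle+|\bar u\rangle$, the even form
$$G_{abcd}=\tfrac{a+d}2[0000]+\tfrac{a-d}2[0011]+\tfrac{b+c}2[0101]+\tfrac{b-c}2[0110]$$
therefore has $Q_1=(t-a^2)(t-b^2)(t-c^2)(t-d^2)$.

**Lemma 1.** *The polynomial $\Delta$ is a reduced equation of $X^*$, and every $f\notin X^*$ is equivalent to some $G_{abcd}$. Permuting the variables permutes $Q_1,Q_2,Q_3$ transitively. Permuting $a,b,c,d$ does not change the class of $G_{abcd}$.*

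*Proof.* The map
$$\xi(y,y')=2^{-1/2}\big(1+yy',\ \mathrm i(y+y'),\ y-y',\ \mathrm i(1-yy')\big)$$
identifies $\mathbb P^1\times\mathbb P^1$ with the quadric $\xi\cdot\xi=0$. The group $SL_2^2$ acts through all of $SO_4$, and exchanging $y,y'$ is a reflection. Write $f=\xi(y_1,y_2)^TR\,\xi(y_3,y_4)$ and $S=R^TR$. The form $G_{abcd}$ has $R=\operatorname{diag}(a,-b,c,-d)$, which proves the last claim.

If $S$ has simple eigenvalues, it has an orthonormal eigenbasis $v_i$. The vectors $Rv_i$ are orthogonal and at least three are non-isotropic, so they are multiples of the vectors of an orthonormal basis. Thus $f$ is $SL_2^4$-equivalent to some $G_{abcd}$. Such forms are dense. So $Q_1=\det(t-S)$ for all $f$, and the claim on the $Q_i$ follows from (3).

A pair $(u,v)$ of nonzero isotropic vectors is a singular point of $X_f$ exactly when $Rv\in\mathbb Cu$ and $R^Tu\in\mathbb Cv$. Then $v$ is an isotropic eigenvector of $S$, so $\Delta=0$.

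Conversely, a multiple eigenvalue $\lambda$ has an isotropic eigenvector $v$: either the eigenspace contains a plane, or it lies in the image of $S-\lambda$. If $Rv\ne0$, take $u=Rv$. If $Rv=0$, then $R^T$ maps into $v^\perp$. So $\{u:R^Tu\in\mathbb Cv\}$ contains a plane, and hence a nonzero isotropic vector.

Thus $\Delta$ is a power of the equation of the irreducible hypersurface $X^*$. The first factor of $Q_1$ in (3) has discriminant $16p_0p_1$. So on even forms $\Delta$ vanishes only to first order along $a_{1111}=0$, and the power is one. ∎

By (1), every singular form is equivalent to a *quadric*
$$f=q+\ell+e,\qquad q=\sum_{i<j}q_{ij}y_iy_j,\qquad\ell=\sum\ell_iy_i.$$
Here $p_0=0$, $p_1=q_{12}q_{34}$, $p_2=q_{13}q_{24}$ and $p_3=q_{14}q_{23}$. The Hessian of $q$ and the Hessian at $\boldsymbol\infty$ both have determinant
$$h=p_1^2+p_2^2+p_3^2-2(p_1p_2+p_1p_3+p_2p_3).$$

The forms $s^{-2}f(sy)$ lie in the $SL_2^4$-orbit of $f$ and tend to $q$ as $s\to\infty$. So $f$ and $q$ have the same invariants, and (3) becomes
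$$Q_i=(t-p_i)^2\big(t^2-2(p_j+p_k)t+(p_j-p_k)^2\big).$$
The second factor takes the value $h$ at $t=p_i$. Therefore
$$\begin{aligned}
I_2=I_3=0&\iff h=0,\\
t^2\text{ divides some }Q_i&\iff p_1p_2p_3=0,\\
t^3\text{ divides some }Q_i&\iff p_1p_2p_3=h=0,\\
L=M=D=0\iff t^2\text{ divides every }Q_i&\iff\text{at least two of }p_1,p_2,p_3\text{ vanish},\\
B=L=M=D=0\iff Q_1=t^4&\iff p_1=p_2=p_3=0.
\end{aligned}\tag{4}$$
By Lemma 1, each condition on the left forces an arbitrary form to be singular. So (4) describes these five loci completely.

## 4. Completing the square

**Lemma 2.** *Let $f=q+\ell+e$.*

*(a) If $h\neq0$, translate the variables so that $\ell=0$. Let $z$ be the number of zeros among the seven coefficients $q_{ij},e$. Then $X_f$ has exactly $1+z$ singular points, all nodes.*

*(b) If $h=0$, then $\operatorname{Sing}X_f$ is connected. So if $\boldsymbol\infty$ is an isolated singular point, it is the only one.*

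*Proof.* Let $\Sigma_I$ be the set of singular points whose infinite coordinates are exactly those in $I$. Putting $x_i=1/y_i$ for $i\in I$, we read off its equations:
$$\begin{array}{ll}
\Sigma_\emptyset: & df=0,\ f=0;\\
\Sigma_{i}: & \partial_if\equiv0,\ f=0;\\
\Sigma_{ij}: & q_{ij}=0,\ \partial_if=\partial_jf=0;\\
\Sigma_{ijk}: & q_{ij}=q_{ik}=q_{jk}=0.
\end{array}$$
The linear system $df=0$ has determinant $h$. When $q_{ij}=0$, the third line is a $2\times2$ linear system whose determinant has square $h$. The second and fourth lines force $p_1=p_2=p_3=0$.

(a) Apart from $\boldsymbol\infty$, we get one point if $e=0$, and one for each vanishing $q_{ij}$. Any of them can be moved to $\boldsymbol\infty$. By the first line of (4), the new $h$ is again nonzero, so the point is a node.

(b) Now no $\Sigma_I$ with $|I|<4$ has an isolated point. (For $I=\emptyset$, note that $f$ is constant on the affine space $df=0$.) So each point of $\Sigma_I$ lies on a closed irreducible affine curve in $\Sigma_I$. The closure of this curve in $X$ contains a singular point with more infinite coordinates. Repeating this, we reach $\boldsymbol\infty$. ∎

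### Rescaling and the normal forms

The substitution $f\mapsto\kappa f(t_1y_1,\dots,t_4y_4)$ multiplies $e$ by $\kappa$, each $q_{1j}$ by $\kappa t_1t_j$, and every $p_i$ by $\kappa^2t_1t_2t_3t_4$. These five factors can be prescribed freely in $\mathbb C^*$. Taking the last to be $1$ gives:

**(R)** *Up to rescaling, $q+e$ is determined by $(p_1,p_2,p_3)$ and the set of its vanishing coefficients.*

Put
$$K(\alpha,\beta,\gamma)=\alpha(y_1y_2+y_3y_4)+\beta(y_1y_3+y_2y_4)+\gamma(y_1y_4+y_2y_3).$$
The singular normal forms, with the signs of [CD, HLP], become quadrics after flipping some bits:
$$\begin{aligned}
L_{abc_2}&=G_{accb}+|0110\rangle&&\sim K(c,\tfrac{a-b}2,\tfrac{a+b}2)+1,\\
G_{abcc}&\sim G_{accb}&&\sim K(c,\tfrac{a-b}2,\tfrac{a+b}2),\\
L_{a_2b_2}&=a[0000]+b[0101]+|0011\rangle+|0110\rangle&&\sim K(b,0,a)+y_2y_4+1,\\
L_{a_20_{3\oplus\bar1}}&=a[0000]+|0011\rangle+|0101\rangle+|0110\rangle&&\sim K(0,0,a)+y_2y_4+y_3y_4+1,\\
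L_{ab_3}&=G_{aaba}+\tfrac{\mathrm i}{\sqrt2}\big(|0001\rangle+|0010\rangle-|0111\rangle-|1011\rangle\big)&&\sim K(a,\tfrac{b-a}2,-\tfrac{a+b}2)+\tfrac{\mathrm i}{\sqrt2}\textstyle\sum y_j,\\
L_{a_4}&=a[0000]+a[0101]+\mathrm i|0001\rangle+|0110\rangle-\mathrm i|1011\rangle&&\sim a(y_1-y_2)(y_3-y_4)-y_3y_4-\mathrm i(y_1+y_2),\\
L_{0_{7\oplus\bar1}}&=|0000\rangle+|1011\rangle+|1101\rangle+|1110\rangle&&\sim y_2y_3+y_2y_4+y_3y_4+y_1.
\end{aligned}$$
In the first four lines, flip bits 2 and 3. In the fifth, flip bits 3 and 4 and negate $y_1,y_2$. In the sixth, flip bits 3 and 4, negate $y_3,y_4$, and exchange $y_2,y_3$. In the last, flip bit 1.

We now go through all quadrics. If $h=0$ and one $p_i$ vanishes, the other two are equal. So there are four cases.

### Case 1: $h\ne0$

By Lemma 2(a) and (R), the forms with at most three nodes are as follows, up to permutation.

| Vanishing coefficients | Family | Nodes |
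|---|---|---|
| none | $L_{abc_2}$ | 1 |
| $e$ | $G_{abcc}$ | 2 |
| $q_{13}$ | $L_{a_2b_2}$ | 2 |
| $q_{12},q_{13}$ | $L_{a_20_{3\oplus\bar1}}$ | 3 |
| $q_{13},q_{24}$, or $q_{13},e$ | $L_{aac_2}$ | 3 |

Flipping bits 2 and 4 exchanges the two patterns in the last row.

### Case 2: $h=0$ and no $p_i$ vanishes

By (R), take $q=K=K(\alpha,\beta,\gamma)$, with any choice of square roots $\alpha,\beta,\gamma$ of the $p_i$. Its Hessian has eigenvalues $\alpha+\beta+\gamma$, $\alpha-\beta-\gamma$, $\beta-\alpha-\gamma$ and $\gamma-\alpha-\beta$. Choose the signs so that $\alpha+\beta+\gamma=0$. The eigenvalues are then $0,2\alpha,2\beta,2\gamma$, and the kernel is $\mathbb C\mathbf 1$.

A translation gives $\ell=\lambda\sum y_i$. If $\lambda\ne0$, a translation along $\mathbf 1$ removes $e$. So $f$ is equivalent to one of
$$K+\textstyle\sum y_i,\qquad K+1,\qquad K.$$
By the list above and (R), these are the families $L_{ab_3}$, $L_{abb_2}$ and $G_{abbb}$.

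At $\boldsymbol\infty$ the first two read $K(x)+\sum_{i<j<k}x_ix_jx_k$ and $K(x)+x_1x_2x_3x_4$. By (F2), these are $A_2$ and $A_3$. The third form is singular along the diagonal.

### Case 3: $h=0$ and exactly one $p_i$ vanishes

We may assume $q_{12}=0$, so $q_{13}q_{24}=q_{14}q_{23}\neq0$. Rescale, then translate $y_3$ and $y_1$, to get
$$f=(y_1-y_2)(y_3-y_4)+\delta y_3y_4+\lambda y_1+\mu y_3+e.$$
The translations do not change $\delta$ or $\lambda=\ell_1+\ell_2$.

*Suppose $\delta\lambda\ne0$.* Translations along $(0,0,1,1)$ and $(1,0,0,0)$ remove $\mu$, and one along $(1,1,0,0)$ removes $e$. Rescaling makes $\delta=\lambda=1$. So these forms make up one class, that of $L_{a_4}$ with $a\ne0$. The equation at $\boldsymbol\infty$ is
$$(x_1-x_2)(x_3-x_4)+x_1x_2+x_2x_3x_4=(x_2+x_3-x_4)(x_1-x_2+x_2x_4)+x_2(x_2-x_2x_4+x_4^2).$$
This is a product of two new coordinates plus a tacnode in $x_2,x_4$. So it is $A_3$.

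*Suppose $\delta=0$.* If $\lambda\mu\ne0$, we can make $e=0$ and $\lambda=\mu=1$. This class contains $L_{aa_3}$ for $a\neq0$, because $K(a,0,-a)=a(y_1-y_3)(y_2-y_4)$. The equation at $\boldsymbol\infty$ is
$$(x_1-x_2)(x_3-x_4)+x_2x_3x_4+x_1x_2x_4.$$
On the kernel $\{(r,r,s,s)\}$ its cubic term is $rs(r+s)$, so it is $D_4$. Taking limits, every form with $\delta=0$ lies in $\mathcal N'$.

*Suppose $\lambda=0$.* Then $f=(y_1-y_2)(y_3-y_4)+g(y_3,y_4)$. Applying one element of $SL_2$ to both $y_3$ and $y_4$ preserves the form $y_3-y_4$. Use it to move a zero of $g$ on the diagonal to $(\infty,\infty)$. This makes $\delta=0$, so again $f\in\mathcal N'$.

### Case 4: all $p_i$ vanish

The edges $ij$ with $q_{ij}\ne0$ meet pairwise, so they lie in a triangle or a star. For the star with centre 4 we have $f=g_0(y_4)+\sum_{i\le3}y_ig_i(y_4)$, and a Möbius substitution in $y_4$ makes $g_1$ constant. So in either case we may assume $q_{12}=q_{13}=q_{14}=0$.

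If $q_{23}q_{24}q_{34}\ell_1\ne0$, translating and rescaling give $y_2y_3+y_2y_4+y_3y_4+y_1\sim L_{0_{7\oplus\bar1}}$. Its equation at $\boldsymbol\infty$ is $x_1(x_2+x_3+x_4)+x_2x_3x_4$, which is $D_4$ by (F2).

By Lemma 2(b), each $A_2$, $A_3$ or $D_4$ point found in Cases 2–4 is the only singular point of its section.

## 5. Proof of Theorem B

### Part (i)

Lemma 1 gives the first row and the equation of $X^*$. The identifications with dual varieties were proved in §2. Define $C,T,\mathcal N$ by their equations and $C',T',\mathcal N'$ by their families. By (1), (2), (4) and §4, the equations in the table are correct, and each variety is $\langle\Lambda\rangle$ for the following set $\Lambda$ of quadrics.

| Variety | $\Lambda$ | Case of a general member |
|---|---|---|
| $X^*$ | all quadrics | 1 |
| $\tau^*$ | $h=0$ | 2 |
| $\sigma^*$ | translates of forms $q$ with $h\ne0$ | 1 |
| $Z$ | $q_{13}=0$ | 1 |
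| $C$ | $q_{12}=0$, $p_2=p_3$ | 3 |
| $T$ | $q_{12}=q_{13}=0$ | 1 |
| $\mathcal N$ | $q_{12}=q_{13}=q_{14}=0$ | 4 |
| $C'$ | translates of forms $q+e$ with $h=0\ne p_1p_2p_3$ | 2 |
| $T'$ | $q_{13}=q_{24}=0$ | 1 |
| $\mathcal N'$ | $q_{12}=q_{34}=0$, $p_2=p_3$ | 3 |

For the last column, note that no $q_{ij}$ divides $h$ or $p_2-p_3$. In every row, §4 identifies the general members of $\Lambda$ with those of $F$ and gives their singular points. So the variety equals $\langle F\rangle$.

Each $\Lambda$ is stable under translations and rescalings, which form the stabiliser of $\boldsymbol\infty$. Its general member has finitely many singular points. Hence $\dim\langle\Lambda\rangle=\dim\Lambda+4$. The quadrics have dimension $11$ and all forms have dimension $16$, which gives the stated codimensions.

It remains to treat the principal minors of a matrix $A$, which are the coefficients of $\det(A+\operatorname{diag}y)$. Up to scalars and closure, these forms are the determinants $\det(u_1+y_1v_1,\dots,u_4+y_4v_4)$ with $u_i,v_i\in\mathbb C^4$. The group $\Gamma$ acts by changing the basis of each line $\langle u_i,v_i\rangle\subset\mathbb P^3$.

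Four general lines have two skew transversals, so we may take $u_i\in\mathbb C^2\oplus0$ and $v_i\in0\oplus\mathbb C^2$. Laplace expansion then gives a pure quadratic form $q$ with $p_i=r_is_i$. Here
$$r=\big([u_1u_2][u_3u_4],\,-[u_1u_3][u_2u_4],\,[u_1u_4][u_2u_3]\big),$$
the brackets are $2\times2$ determinants, and $s$ is defined likewise from the $v_i$. The triples $r,s$ are general subject to having sum zero. A general $p$ is attained by solving $\sum r_i=\sum p_i/r_i=0$. By (R), the closure is $\sigma^*$.

### Part (ii)

We proved $X^*_{\rm node}=\sigma^*\cup Z$ in §2. The relations among $X^*_{\rm cusp},Z,C,T,\mathcal N$ follow from (4). If $c^2=a\ne0$, then
$$L_{a_20_{3\oplus\bar1}}=a\,y_1y_2y_3y_4+\frac1{2c}\Big(\prod_{i=2}^4(c+y_i)+\prod_{i=2}^4(c-y_i)\Big),$$
so $T\subset\sigma_3$.

A $4\times4$ matrix is tangent to $\mathbb P^3\times\mathbb P^3$ exactly when it is singular. Every flattening of a point of $\sigma_3$ is singular. The flattening $ij,kl$ of a quadric with $q_{ij}=0$ has a zero row. This proves (ii).

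### Part (iii)

Three general points of $X$ can be moved to $\mathbf 0,\boldsymbol\infty,\mathbf 1$. A form singular at all three is a pure quadratic $q$ with $\sum_{j\ne i}q_{ij}=0$ for every $i$. These equations say that $q=K(\alpha,\beta,\gamma)$ with $\alpha+\beta+\gamma=0$. By Terracini's lemma, $\sigma_3^*=\langle G_{abbb}\rangle$. This lies in $C'$, because $K+\varepsilon\to K$. The inclusion is proper, because having a positive-dimensional singular set is a closed condition.

Next, $C'\subset\sigma^*$. Indeed, for $\alpha+\beta+\gamma=0$ and $K_\varepsilon=K(\alpha+\varepsilon,\beta,\gamma)$,
$$K_\varepsilon(y+s\mathbf 1)=K_\varepsilon(y)+\varepsilon s\sum y_i+2\varepsilon s^2.$$
Taking $2\varepsilon s^2=1$ and $\varepsilon\to0$ gives $K+1$.

Now (F3) gives the multiplicity of $X^*$ at every form in §4, with two exceptions.

- On $\mathcal N\cup\mathcal N'$ the multiplicity is generically $4$, so it is always at least $4$.
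- At the forms $G_{abbb}$ of Case 2 we have $S=\operatorname{diag}(a^2,b^2,b^2,b^2)$. By Gershgorin's theorem, a perturbation of size $\varepsilon$ moves these eigenvalues by $O(\varepsilon)$. So $\Delta=O(\varepsilon^6)$, and the multiplicity is at least $6$.

Thus the multiplicity is $3$ exactly for the types $3A_1$ and $A_3$, and
$$X^*_3=T\cup T'\cup C\cup C'\subset Z\cup\sigma^*=X^*_{\rm node}.$$
Since $T\cup T'\subset Z$ and $Z\cap X^*_{\rm cusp}=C$, we get $X^*_{{\rm cusp},3}=C\cup C'$.

Finally, $X^*_4$ is the union of $\mathcal N\cup\mathcal N'\subset C$ and the closure of the forms with four nodes. That closure lies in $Z$ by Lemma 2(a). A cuspidal member of it therefore falls under Case 3 or Case 4. It has multiplicity at least $4$, so it is not of type $A_3$, and hence it lies in $\mathcal N\cup\mathcal N'$. Thus $X^*_{{\rm cusp},4}=\mathcal N\cup\mathcal N'$. ∎
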